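\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\def\tc{T_{\mathrm c}}   \def\nc{n_{\mathrm c}}
\def\ord{\mathcal{O}}    \def\cK{\mathcal{K}}   \def\cR{\mathcal{R}}
\def\vk{{\bf k}}  \def\vp{{\bf p}}  \def\vq{{\bf q}}
\def\vr{{\bf r}}  \def\vs{{\bf s}}

\begin{document}

\title{Weakly Repulsive Bose Gas: Critical Temperature for
Interactions of Arbitrary Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The condensation temperature $\tc$ of a uniform Bose gas is known to
second order in the scattering length $a$ when the interaction has
negligible range.  I extend this result, through the same order, to a
weak repulsion whose range is arbitrary compared with the thermal
wavelength.  The coefficient of $an^{1/3}$ takes every value between
$+1.32$ and $-1.01$, so an arbitrarily weak repulsion can lower $\tc$.
A logarithm enters at leading order if the potential has a $1/r^3$
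tail, and I find its coefficient.
\end{abstract}

\maketitle

\section{Introduction}

It is now generally accepted that a weak repulsion raises the
condensation temperature of a uniform Bose gas by the relative amount
$c_1an^{1/3}$.  Here $a$ is the scattering length, $n$ is the density,
and $c_1=1.32\pm0.02$.  This law was derived for a potential whose
range $R$ is negligible compared with the thermal wavelength
$\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$.  In this article I remove that
restriction.  Both the size and the sign of the leading shift turn out
to depend on $R/\lambda$.

The Hamiltonian, in a volume $\Omega$, is
\[
\hat H=\sum_\vk\frac{\hbar^2k^2}{2m}\hat b^\dag_\vk\hat b_\vk
+\frac1{2\Omega}\sum_{\vp,\vq,\vk}U(k)\,
\hat b^\dag_{\vp+\vk}\hat b^\dag_{\vq-\vk}\hat b_\vq\hat b_\vp ,
\]
where $U(k)$ is the Fourier transform of a bounded isotropic potential
$V(r)\ge0$ of range $R$.  I write $U=U(0)$ and
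$\langle F\rangle=U^{-1}\int d^3r\,V(r)F(r)$.  The expansion is in the
overall strength of $V$, with its shape and the ratio $R/\lambda$ held
fixed.

The leading shift from the ideal-gas value $\tc^{(0)}$ is
\begin{equation}\label{main}
\frac{\Delta\tc}{\tc^{(0)}}=
\Big[c_1-c_\infty\big\langle w(r/\lambda)\big\rangle\Big]an^{1/3}
+\ord(a^2\ln a),
\end{equation}
where $c_\infty=8\pi/[3\zeta(\frac32)^{4/3}]=2.328\ldots$ and
\begin{equation}\label{w}
w(x)=\frac1{2\pi}\sum_{i=1}^\infty\frac{e^{-\pi x^2/i}}{i^{3/2}}\,
\sum_{j=1}^\infty\frac{1-e^{-\pi x^2/j}}{j^{1/2}} .
\end{equation}
The function $w$ runs from $w(0)=0$ to $w(\infty)=1$.  For $R\gg\lambda$
there is therefore a second universal law, independent of the shape of
the potential:
\begin{equation}\label{long}
\Delta\tc/\tc^{(0)}=-(1.01\pm0.02)\,an^{1/3}.
\end{equation}
I also obtain the complete second-order term for any range, eq
\eqref{second}, and the leading $a\ln a$ shift caused by a $1/r^3$ tail,
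eq \eqref{tail}.

These results are derived by matching to an effective field theory.
Like the zero-range results that they contain, they are systematic
weak-coupling expansions and not mathematical theorems.  They need no
non-perturbative constants beyond those already published.

Section \ref{sect_back} reviews earlier work and states the results
taken from it.  Section \ref{sect_calc} contains the derivations and
checks.  Section \ref{sect_sum} lists some open calculations.

\section{Background and Perspective}\label{sect_back}

Baym, Blaizot, Holzmann, Lalo\"e and Vautherin \cite{baym} showed that
for a contact interaction the leading shift is linear in $a$, and is a
property of classical $|\phi|^4$ theory in three dimensions.  Its
coefficient $c_1$ was measured in lattice simulations by Arnold and
Moore \cite{AM} and by Kashurnikov, Prokof'ev and Svistunov \cite{KPS}.
For a gas with many internal states, Baym, Blaizot and Zinn-Justin
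\cite{largeN} found the coefficient analytically.  Their value is the
number $c_\infty$ above.  Section \ref{sect_N} explains why it also
appears, exactly, in the one-component formula \eqref{main}.

Holzmann \emph{et al} \cite{holzmann} identified a logarithm at the next
order.  Arnold, Moore and Tom\'a\v{s}ik (AMT) \cite{AMT} then computed
the full second-order result,
\begin{equation}\label{amt}
\frac{\Delta\tc}{\tc^{(0)}}=c_1an^{1/3}
+\big[c_2'\ln(an^{1/3})+c_2''\big]a^2n^{2/3},
\end{equation}
with $c_2'=-64\pi\zeta(\frac12)/[3\zeta(\frac32)^{5/3}]=19.75$ and
$c_2''=75.7\pm0.4$.  Theirs is the closest earlier work, and the
matching strategy used below is taken from it.

On the mathematical side, Seiringer and Ueltschi \cite{SU} proved an
upper bound of order $(an^{1/3})^{1/2}$, whose constant was recently
improved by Nam \emph{et al} \cite{nam}.  These bounds leave the sign of
the shift open.

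Haque's survey \cite{haque} raises the points that motivate the present
work.  It argues that the shift is positive because the critical
spectrum is harder than $k^2$ in the infrared.  It treats the effect of
a spatially extended potential as subleading.  Finally, it asks whether
the leading shift can contain a logarithm.  All three points turn out to
depend on the range of the potential.

\subsection{Mean Field}

A potential of nonzero range has a momentum-dependent Fock self-energy.
For $R\ll\lambda$ this increases the effective mass and gives
\cite{FW,yukalov}
\begin{equation}\label{mass}
\Delta\tc/\tc^{(0)}=-mnU\langle r^2\rangle/3\hbar^2 .
\end{equation}
Alastuey, Piasecki and Szymczak \cite{APS} studied longer ranges in
self-consistent Hartree-Fock theory.  These treatments omit the critical
fluctuations, which contribute at the same order in $U$, so they cannot
determine the leading coefficient.  Nor can one simply add eq
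\eqref{mass} to the contact result: it grows as $R^2$, whereas the true
Fock contribution saturates.

Negative shifts are also seen in simulations of dense hard spheres
\cite{GCL}, but that is a strong-coupling effect.  Dipolar forces have
recently been considered in the large-$N$ limit \cite{dipolar}.

\subsection{Non-perturbative Input}

Consider the classical action
\begin{equation}\label{S3}
S=\int d^3r\,\Big[|\nabla\phi|^2+t|\phi|^2+\frac u2|\phi|^4\Big],
\end{equation}
in dimensional regularization, with $t$ renormalized in the
$\overline{\rm MS}$ scheme at scale $\bar M$.  At its critical point
\cite{AM,AMT},
\begin{gather}
\langle|\phi|^2\rangle=\tfrac32\cK u,\qquad t(\bar M=u)=9\cR u^2,
\label{input}\\
\cK=-0.001198(17),\qquad \cR=0.001920(2).\nonumber
\end{gather}
This is eq (3.1) of \cite{AMT}, where the coupling is $3u$ and the
squared field is $2|\phi|^2$.  In this notation
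$c_1=-48\pi^2\cK\,c_\infty$.  A recent analysis \cite{lattice} revises
$\cR$ by about one percent.  That affects only the second order, where I
keep $\cR$ as a symbol.

\section{Calculation of the Shift}\label{sect_calc}

I calculate the critical density $\nc$ at fixed temperature.  The units
are $\hbar=k_B=2m=T=1$, so that $\lambda^2=4\pi$ and
\begin{equation}\label{born}
8\pi a=U-\int_\vq\frac{U(q)^2}{2q^2}+\ord(U^3),
\end{equation}
where $\int_\vq=\int d^3q/(2\pi)^3$.  I also use
$f(\epsilon)=1/(e^\epsilon-1)$ and $\chi=\zeta(\frac12)/\lambda^3$.

\subsection{Perturbation Theory in the Normal Phase}

Label the normal state by $\kappa^2=\Sigma(0,0)-\mu$, where $\Sigma$ is
the exact self-energy.  The transition is at $\kappa=0$.  Diagrams are
built from the propagator $(i\omega+k^2+\kappa^2)^{-1}$, and every
self-energy insertion is subtracted at zero frequency and momentum.  All
Hartree terms then drop out.

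For $0<\tau\le1$ the propagator is
\begin{align}
G_\kappa(\tau,r)&=\sum_{j\ge0}
\frac{e^{-\kappa^2(\tau+j)-r^2/4(\tau+j)}}{[4\pi(\tau+j)]^{3/2}}
\label{wind}\\
&=\sum_{l=-\infty}^{\infty}e^{2\pi il\tau}\,\frac{e^{-m_lr}}{4\pi r},
\label{mats}
\end{align}
with $m_l=(\kappa^2+2\pi il)^{1/2}$.  Its convolution with itself is
$K_\kappa=-\partial G_\kappa/\partial\kappa^2$.  Define
\[
J_\kappa(\tau,r)=K_\kappa(1,0)-K_\kappa(\tau,r),
\]
and the equal-time functions $\gamma_\kappa(r)=G_\kappa(1,r)$ and
$J_\kappa(r)=J_\kappa(1,r)$.  A missing subscript means $\kappa=0$.
By Parseval's relation, one subtracted insertion changes the density by
\begin{multline}\label{insert}
-\sum_\omega\int_\vk G_\kappa^2\,[\Sigma(\omega,k)-\Sigma(0,0)]\\
=\int_0^1d\tau\int d^3r\,\Sigma(-\tau,r)\,J_\kappa(\tau,r).
\end{multline}

Robinson's expansion of the Bose functions \cite{robinson} gives the
zeroth-order density
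\begin{equation}\label{n0}
n_0=\frac{\zeta(\frac32)}{\lambda^3}-\frac\kappa{4\pi}-\chi\kappa^2
+\ord(\kappa^4),
\end{equation}
and $K_\kappa(1,0)=1/8\pi\kappa+\chi+\ord(\kappa^2)$.  The terms with
$l\ne0$ in \eqref{mats} are analytic in $\kappa^2$ and decay
exponentially beyond $r\sim\lambda$.  Hence at fixed $r$, up to
$\ord(\kappa^2)$,
\begin{equation}\label{smallk}
\gamma_\kappa=\gamma-\frac\kappa{4\pi},\qquad
J_\kappa=J-\frac{\kappa r^2}{16\pi}.
\end{equation}
For $r\gg\lambda$, up to exponentially small terms,
\begin{equation}\label{larger}
G_\kappa=\frac{e^{-\kappa r}}{4\pi r},\quad
J_\kappa=\frac{1-e^{-\kappa r}}{8\pi\kappa}+\chi+\ord(\kappa^2).
\end{equation}

\subsection{Effective Theory}

The expansion parameter in the infrared is $U/\kappa$, so perturbation
theory fails at momenta of order $U$.  For a weak potential this scale
lies far below both $1/\lambda$ and $1/R$.  One may therefore integrate
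out perturbatively the nonzero Matsubara frequencies, together with the
static modes of momentum $\sim1/R$ or larger.  What remains is the local
action \eqref{S3} for the rescaled static field $\phi=Z^{1/2}\psi$, plus
higher operators and a regular contribution $p_{\rm reg}(\mu)$ to the
pressure.  To lowest order $u=U$ and $Z=1$.

In the critical region $|\phi|^2\sim U$, $\nabla\sim U$ and $t\sim U^2$.
(Logarithms are ignored in these estimates.)  An operator with $2j$
fields needs at least $j-1$ interaction lines.  If it has $2l$ gradients,
it therefore contributes $\ord(U^{2j+2l-1})$ to the pressure.  For every
operator omitted from \eqref{S3} this is $\ord(U^5)$.  A derivative with
respect to $\mu$ costs at most a factor $1/t$, so these operators change
the density by $\ord(U^3)$.  The $\mu$-dependence of $u$ enters at no
lower order.  Thus
\[
n=p_{\rm reg}'(\mu)-\frac{dt}{d\mu}\,\Phi+\ord(U^3),
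\qquad\Phi=\langle|\phi|^2\rangle .
\]
Now expand $p_{\rm reg}'$ about $t=0$.  Only its ideal-gas slope is
needed, which by \eqref{n0} is $-\chi$.  With $\tilde t=t+2u\Phi$ the
result is
\begin{equation}\label{eft}
n=n_*+z\,\Phi-\chi\,\tilde t+\ord(U^3).
\end{equation}
The coefficients $n_*$, $z$, $u$ and $Z$ come from short distances and
have expansions in powers of $V$.  All critical behavior resides in
$\Phi$ and $\tilde t$.

The coefficients are fixed by comparing \eqref{eft} with perturbation
theory in the window $U\ll\kappa\ll1/\lambda,1/R$.  The terms neglected
in \eqref{eft} there have total degree three or more in $U$ and
$\kappa$.  The inverse susceptibility of $\phi$ is $M^2=\kappa^2/Z$, and
the theory \eqref{S3} gives
\begin{align}
\Phi&=-\frac M{4\pi}-\frac{u^2\ln\frac43}{64\pi^3M}
+\ord(u^3/M^2),\label{Phi}\\
\tilde t&=M^2+\frac{u^2}{8\pi^2}\Big[\ln\frac{\bar M}{3M}+\frac12\Big]
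+\ord(u^3/M).\label{tt}
\end{align}
Both $u^2$ terms come from the self-energy $-2u^2(e^{-Mr}/4\pi r)^3$.
In \eqref{Phi} it is inserted in the static version of \eqref{insert}.
In \eqref{tt} its integral is the standard $\overline{\rm MS}$ sunset
\cite{BN}.

\subsection{First Order}

The Fock self-energy is $\delta(\tau)V(r)\gamma_\kappa(r)$, so eq
\eqref{insert} gives
\begin{equation}\label{n1}
n_1(\kappa)=\int d^3r\,V(r)\,\gamma_\kappa(r)J_\kappa(r).
\end{equation}
This has a finite limit as $\kappa\to0$.  Neither \eqref{Phi} nor
\eqref{tt} has a term of order $u^1\kappa^0$, so the whole limit belongs
to $n_*$.

Put $x=r/\lambda$.  From \eqref{wind}, $\gamma=A(x)/\lambda^3$ and
$J=B(x)/\lambda^3$, where $A$ and $B$ are the first and second sums in
\eqref{w}.  Since $\lambda^6=64\pi^3$,
\begin{equation}\label{gJ}
\gamma(r)J(r)=w(x)/32\pi^2 .
\end{equation}
By \eqref{larger}, at large distance $\gamma$ falls as $1/4\pi r$ while
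$J$ grows as $r/8\pi$.  Their product tends to a constant, and $w\to1$.
This is why the Fock contribution saturates as the potential is spread
out at fixed $U$.

Setting $\kappa=0$ in \eqref{eft} and using \eqref{input},
\begin{equation}\label{nc1}
\nc=\frac{\zeta(\frac32)}{\lambda^3}
+\frac U{32\pi^2}\Big[\langle w\rangle-\frac{c_1}{c_\infty}\Big]
+\ord(U^2\ln U).
\end{equation}
At this order $\Delta\tc/\tc^{(0)}=-\frac23\Delta\nc/n$, $U=8\pi a$, and
$n^{4/3}=\zeta(\frac32)^{4/3}/16\pi^2$.  Eq \eqref{main} follows.

\subsection{Direction of the Shift}

The sign is controlled by the following bounds, valid for all $x>0$:
\begin{equation}\label{bounds}
0<w<1,\qquad 1-\frac{0.41}x\le w\le\tfrac12\zeta(\tfrac32)^2x^2 .
\end{equation}

\emph{Proof}.
Clearly $w>0$, $A\le\zeta(\frac32)$ and $B\le\pi x^2\zeta(\frac32)$,
which gives the last inequality.  Put $y=2\pi x$.  The summand of $B$
decreases with $j$, so $B$ is less than the corresponding integral over
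$(0,\infty)$, which equals $y$.  Hence $w\le\zeta(\frac32)x<1$ for
$y\le2.4$.

For larger $y$, use \eqref{mats}.  With $y_l=y\sqrt l$ it gives
\begin{align*}
xA&=1+2\sum_{l\ge1}e^{-y_l}\cos y_l,\\
B&=y+\zeta(\tfrac12)
-\sum_{l\ge1}\frac{e^{-y_l}}{\sqrt l}(\cos y_l-\sin y_l),
\end{align*}
where $\zeta(\frac12)=-1.4603\ldots$.  Comparison with an integral shows
that $\sum_le^{-y_l}\le Q=e^{-y}(1+2/y+2/y^2)$.  Multiplying out
$w=(xA)(B/y)$, one finds for $y\ge2.4$
\[
\big|\,y(1-w)+\zeta(\tfrac12)\big|\le(2y+\sqrt2)\,Q .
\]
The right side decreases with $y$.  It is below $1.23$ at $y=2.4$, which
proves $w<1$.  It is below $1.07$ at $y=2.55$, so $w\ge1-2.55/y$ for
$y\ge2.55$.  For smaller $y$ that bound is trivial.  Since
$2.55/2\pi<0.41$, this completes the proof.

Write $c$ for the bracket in \eqref{main}.  Every $V\ge0$ has
\begin{equation}\label{window}
c_1-c_\infty<c<c_1 .
\end{equation}
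Under dilation of any fixed shape, $\langle w\rangle$ passes continuously
from $0$ to $1$.  Every value in \eqref{window} therefore occurs, and the
lower end is eq \eqref{long}.

The shift changes sign at $\langle w\rangle=c_1/c_\infty=0.568(8)$.  By
\eqref{bounds}, a sufficiently weak repulsion
\begin{itemize}
\item raises $\tc$ if $\langle r^2\rangle^{1/2}\le0.4\,\lambda$;
\item lowers $\tc$ if $\langle1/r\rangle^{-1}\ge\lambda$.
\end{itemize}

One can now see the scope of the spectral argument of \cite{haque}.
Critical fluctuations harden the spectrum by a relative amount $\ord(1)$
over a momentum interval of width $\ord(U)$.  The subtracted Fock term
\begin{equation}\label{sigma}
\sigma(k)=-\int d^3r\,V\gamma\,(1-\cos\vk\cdot\vr)\le0
\end{equation}
softens it by a relative amount $\ord(U)$ over an interval of width
$\ord(1)$.  The two effects on the density are of the same order.  The
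infrared spectrum thus indicates the sign of $c_1$, but not that of $c$.

\subsection{A Check at Large $N$}\label{sect_N}

With $N$ complex components and $N\to\infty$ at fixed $NU$, one can work
directly at $\kappa=0$, without any matching.  The only
momentum-dependent self-energy of order $1/N$ is the Fock diagram with
the screened interaction $U(q)/[1+NU(q)\Pi(\omega,q)]$, where $\Pi$ is
the particle-hole bubble.

For small $NU$, screening matters only for static long-wavelength modes,
where $\Pi=1/8q$.  There it adds $-NU^2/(8q+NU)$ to $U(q)$.  In real
space this is a cloud of total weight $-U$, spread over distances of
order $1/NU\gg\lambda,R$.  At such distances $GJ=1/32\pi^2$.  By
\eqref{insert}, the shift of the critical density per component is
\[
\Delta\nc=\frac U{32\pi^2}\big[\langle w\rangle-1\big].
\]
This is eq \eqref{nc1} with $c_1$ replaced by $c_\infty$, as it should
be, and for $R\to0$ it is the result of \cite{largeN}.  The large-$N$
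coefficient is simply the saturated Fock shift of the screening cloud.

\subsection{Second Order}

At this order eq \eqref{eft} requires the product $zu$ and the constant
$n_*$ through $\ord(U^2)$.

\emph{The coefficients $Z$ and $z$}.
The $k^2$ term of \eqref{sigma} gives
$Z=1-\frac16U\langle\gamma r^2\rangle$.  By \eqref{n0}, \eqref{smallk}
and \eqref{n1}, the term of $n_0+n_1$ linear in $\kappa$ is
\[
-\frac\kappa{4\pi}\Big[1+U\big\langle J+\tfrac14\gamma r^2\big\rangle\Big].
\]
This must equal $-z\kappa/(4\pi Z^{1/2})$, so
$z=1+U\langle J+\frac16\gamma r^2\rangle$.

\emph{The coupling $u$}.
In a constant background $\psi$, the excitation energies are
$E_q=[a_q^2-U(q)^2|\psi|^4]^{1/2}$, where
$a_q=\epsilon+[U+U(q)]|\psi|^2$ and $\epsilon=q^2+\kappa^2$.  The
one-loop potential is $\int_\vq[\frac12(E_q-a_q)+\ln(1-e^{-E_q})]$.  The
total coefficient of $\frac12|\psi|^4$ is therefore
\[
U-\int_\vq\Big[U(q)^2\,\frac{1+2f}{2\epsilon}+[U+U(q)]^2f(1+f)\Big].
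\]
In the effective theory it is $Z^2u-5U^2\int_\vq\epsilon^{-2}$.  Equate
the two, let $\kappa\to0$, and use \eqref{born}.  This gives
$Z^2u=8\pi a-Y$, where
\begin{equation}\label{Y}
Y=\int_\vq\Big[\frac{U(q)^2f}{q^2}+[U+U(q)]^2f(1+f)-\frac{5U^2}{q^4}\Big]
\end{equation}
and $f=f(q^2)$.  The integrand is $\ord(q^{-2})$ at small $q$, so $Y$ is
finite.  Altogether,
\begin{equation}\label{zu}
zu=8\pi a-Y+U^2\big\langle J+\tfrac12\gamma r^2\big\rangle .
\end{equation}

\emph{Iterated Fock diagrams}.
Two second-order contributions to $n$ involve only Fock insertions.  In
one, the factor $\gamma$ in \eqref{n1} is replaced by its first-order
correction $\int_\vq f'\sigma e^{i\vq\cdot\vr}$.  In the other, $\sigma$
is inserted twice on the same line.  Since $\sigma=\ord(q^2)$, both
converge at $\kappa=0$.  Their sum is
\begin{equation}\label{H}
H=\int_\vq\Big[f'(q^2)\,\sigma(q)\,\widehat{VJ}(q)
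+\tfrac12f''(q^2)\,\sigma(q)^2\Big],
\end{equation}
where $\widehat{VJ}$ is the Fourier transform of $V(r)J(r)$.

\emph{Direct and exchange diagrams}.
The two remaining diagrams give $\Sigma(-\tau,r)=-W_\kappa(\tau,r)$, with
\begin{multline}\label{W}
W_\kappa=\int d^3s\,d^3s'\,V(s)V(s')\,G(\vr+\vs-\vs')\\
\times\big[\bar G(\vr)\bar G(\vr+\vs-\vs')
+\bar G(\vr+\vs)\bar G(\vr-\vs')\big].
\end{multline}
Here $G=G_\kappa(\tau,\cdot)$ and $\bar G=G_\kappa(1-\tau,\cdot)$.  By
\eqref{insert} they contribute $-\int d\tau\,d^3r\,J_\kappa W_\kappa$ to
the density.

This integral is singular as $\kappa\to0$.  By \eqref{larger}, the
long-distance part of $J_\kappa W_\kappa$ is
\[
P_\kappa(r)=\frac{2U^2e^{-3\kappa r}}{(4\pi r)^3}
\Big[\frac{1-e^{-\kappa r}}{8\pi\kappa}+\chi\,\Theta(r-\lambda)\Big],
\]
where $\Theta$ is the step function.  Its integral is elementary:
\[
\int d^3r\,P_\kappa=\frac{U^2\ln\frac43}{64\pi^3\kappa}
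-\frac{\chi U^2}{8\pi^2}\big[\ln(3\kappa\lambda)+\gamma_E\big]+o(1),
\]
with $\gamma_E$ Euler's constant.

To bound the remainder, expand \eqref{W} in $\vs$ and $\vs'$ at large
$r$.  The linear terms vanish by isotropy.  The quadratic terms have
relative size $R^2(\kappa+1/r)^2$, so they contribute $\ord(r^{-4})$ to
$J_\kappa W_\kappa$, uniformly in $\kappa$.  The $\ord(\kappa^2)$ term of
$J_\kappa$ integrates to $\ord(\kappa^2\ln\kappa)$.  The remainder
therefore has the finite limit
\begin{equation}\label{I}
I=\int d^3r\,\Big[\int_0^1d\tau\,J(\tau,r)\,W(\tau,r)-P(r)\Big].
\end{equation}

\emph{Result}.
The second-order density is $H-I-\int d^3r\,P_\kappa+o(1)$.  Compare this
with \eqref{eft}--\eqref{tt}.  The $1/\kappa$ and $\ln\kappa$ terms agree
with nothing left to adjust, which is a check on the effective theory.
The constant terms show that the $\ord(U^2)$ part of $n_*$ is
\[
H-I+\frac{\chi U^2}{8\pi^2}
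\Big[\ln(\bar M\lambda)+\gamma_E+\frac12\Big].
\]
Now choose $\bar M=u$ and go to the critical point, where \eqref{input}
gives $\tilde t=(9\cR+3\cK)u^2$.  Up to $\ord(U^3)$ times logarithms,
\begin{widetext}
\begin{multline}\label{second}
\nc=\frac{\zeta(\frac32)}{\lambda^3}+\frac{U\langle w\rangle}{32\pi^2}
+\frac32\cK\Big[8\pi a-Y+U^2\big\langle J+\tfrac12\gamma r^2\big\rangle\Big]
+H-I\\
+\frac{\chi U^2}{8\pi^2}
\Big[\ln(U\lambda)+\gamma_E+\frac12-72\pi^2\cR-24\pi^2\cK\Big].
\end{multline}
\end{widetext}
The quantities $Y$, $H$ and $I$ are the convergent integrals \eqref{Y},
\eqref{H} and \eqref{I}.  They are quadratic in $V$ and otherwise involve
only ideal-gas functions.

To convert to a temperature shift, restore units and write \eqref{second}
as $\lambda^3\nc=\zeta(\frac32)[1+b_1(T)+b_2(T)]$, with $b_j$ of order
$j$.  Solving $(\tc^{(0)}/\tc)^{3/2}=1+b_1+b_2$ gives
\begin{equation}\label{invert}
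\frac{\Delta\tc}{\tc^{(0)}}=-\frac23(b_1+b_2)+\frac59b_1^2
+\frac49b_1T\frac{db_1}{dT},
\end{equation}
evaluated at $\tc^{(0)}$.  The logarithm in \eqref{second} depends on $V$
only through $U$.  So the coefficient $c_2'$ of \eqref{amt} holds for
every range, although the linear coefficient does not.

\subsection{Short and Long Ranges}

\emph{Short range}.
For small $x$, $w\simeq\frac12\zeta(\frac32)^2x^2$, and the second term of
\eqref{main} reduces to the effective-mass shift \eqref{mass}.

All integrals in \eqref{second} remain finite when $V$ contains a delta
function.  A small hard core can thus be included as a contact term, with
$a$ the full scattering length.  For a pure contact interaction,
$\langle w\rangle$, $\langle J\rangle$, $\langle\gamma r^2\rangle$ and
$H$ vanish.  Also $Y=6\chi U^2$, because
$\int_\vq(f/q^2-q^{-4})=2\chi$ and $\int_\vq[f(1+f)-q^{-4}]=\chi$.  This
gives $u/8\pi a=1-12\zeta(\frac12)a/\lambda$, which is eq (3.14) of AMT.

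Eqs \eqref{second} and \eqref{invert} then reproduce $c_1$ and $c_2'$ in
\eqref{amt}, and give $c_2''=24.3-13.5\,\hat I$, where
\[
\hat I=\int_0^\infty\frac{dy}y
\big[h(y)-y-\zeta(\tfrac12)\Theta(y-2\pi)\big]
\]
and $h=(4\pi r\lambda)^3\int_0^1d\tau\,JG\bar G^2$.  A rough hand
evaluation is enough to check this constant.  At
$y=0,\frac12,1,\frac32,2$ one has
$h/y\approx-0.17,-0.20,-0.14,0.05,0.26$, and beyond that
$h\approx y+\zeta(\frac12)$.  Simpson's rule gives $\hat I\approx-3.8$.
Hence $c_2''\approx76$, in agreement with AMT.

\emph{Long range}.
For $R\gg\lambda$, the series for $A$ and $B$ give
\[
c\simeq c_1-c_\infty
+\frac{|\zeta(\frac12)|}{2\pi}\,c_\infty\lambda\langle1/r\rangle .
\]
In the second-order terms one may put $G=1/4\pi r$, $J=r/8\pi$ and
$f=1/q^2$.  Then $Y$, $H$ and $I$ all scale as $U^2R$.  For example,
$\int_\vq(1-e^{i\vq\cdot\vr})/q^4=r/8\pi$ gives
\[
\frac{zu}U\simeq1+\frac{8\pi a}{\lambda^2}
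\big[2\langle r\rangle+\langle|\vs-\vs'|\rangle\big],
\]
with $\vs$ and $\vs'$ averaged independently.  Eq \eqref{long} therefore
applies for $\lambda\ll R\ll\lambda^2/a$.  The numerical factor is large,
and in practice $aR/\lambda^2$ should be well below $10^{-2}$.

\subsection{Power-law Tails, Leading Logarithm}

The first-order result can also be read off by power counting, which
extends it to potentials with tails.  In the static contact theory, a
density diagram of order $j$ has $j+1$ loops and $2j+1$ propagators.  Its
ultraviolet degree is $1-j$, and the subtraction of self-energies removes
all subdivergences.  Every diagram with $j\ge2$ is thus dominated by
momenta $q\sim\kappa$.  Only the first-order term \eqref{n1} probes the
potential at shorter distances.

If $V\sim r^{-s}$ with $s>3$, then $U(q)\to U$ as $q\to0$, and
\eqref{n1} converges at $\kappa=0$ because $w<1$.  Eq \eqref{main} still
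holds, though with a possibly larger error term.  There is no leading
logarithm.

Now let $V=C/r^3$ outside a soft core of fixed radius, with overall
strength $C\to0$.  The divergent Hartree constant is absorbed in $\mu$.
At small momenta $U(q)=4\pi C[\ln(1/q)+\ord(1)]$.  Put $L=\ln(1/C)$ and
$U_*=4\pi CL$, and take $\kappa$ of order $U_*$.

For $q\sim U_*$ one has $U(q)=U_*[1+\ord(\ln L/L)]$.  Fock insertions are
$\ord(Cq)$, which is smaller than $q^2$ by a factor $1/L$.  To leading
order in $L$, the diagrams with $j\ge2$ are therefore those of
\eqref{S3} with $u=U_*$.  In \eqref{n1}, the product
$\gamma_\kappa J_\kappa$ equals $1/32\pi^2$ for
$\lambda\ll r\ll1/\kappa$ and decays exponentially beyond.  Hence
\[
n_1=\frac{4\pi C}{32\pi^2}\Big[\ln\frac1\kappa+\ord(1)\Big]
\simeq\frac{U_*}{32\pi^2}.
\]

It remains to check that the neglected part of the interaction stays
small as $\kappa/U_*\to0$.  It is a $1/r^3$ coupling between two energy
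densities, of relative strength $1/L$.  At the critical fixed point such
a coupling has scaling exponent $2/\nu-3=\alpha/\nu$ \cite{WH}.  The $XY$
class has $\alpha\approx-0.015$ \cite{XY}, so the coupling does not grow.

Eq \eqref{nc1} thus holds at leading order with $U\to U_*$ and
$\langle w\rangle\to1$.  In terms of the length $a_3=mC/\hbar^2$,
\begin{equation}\label{tail}
\frac{\Delta\tc}{\tc^{(0)}}\simeq
(c_1-c_\infty)\,a_3n^{1/3}\ln\frac1{a_3n^{1/3}} .
\end{equation}
The relative corrections vanish only logarithmically.  A leading
logarithm of the kind asked about in \cite{haque} is therefore absent for
$s>3$, and present, with a negative coefficient, for $s=3$.

\section{Summary, Further Calculations}\label{sect_sum}

The leading shift of $\tc$ is the sum of two terms of the same order.
Critical fluctuations raise $\tc$ by an amount that depends only on $a$.
Exchange lowers it by an amount that depends on the range and saturates
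at $c_\infty an^{1/3}$.  Because $c_\infty>c_1$, the net shift changes
sign when the range is comparable to the thermal wavelength.  Eq
\eqref{second} carries the calculation to second order and contains the
AMT result as its zero-range limit.

Several questions are left open.
\begin{itemize}
\item For $R\gtrsim\lambda^2/a$ the classical theory is itself nonlocal.
The shift there requires new non-perturbative input.
\item Eq \eqref{long} could be tested by repeating the classical-field
simulations of \cite{AM,KPS} with the quartic term spread over several
lattice spacings.
\item Rydberg dressing \cite{rydberg} produces weak soft-core potentials
with ranges of order a micron.  If such a potential has $R\gg\lambda$ and
is added to a contact repulsion, eq \eqref{main} predicts a negative
shift once it supplies more than about $57\%$ of the scattering length.
A quantitative prediction would need $Y$, $H$ and $I$ for that potential.
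\end{itemize}

\begin{thebibliography}{99}

\bibitem{baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e and
D. Vautherin, Phys. Rev. Lett. {\bf 83}, 1703 (1999); Eur. Phys. J. B
{\bf 24}, 107 (2001).

\bibitem{AM} P. Arnold and G. Moore, Phys. Rev. Lett. {\bf 87}, 120401
(2001); Phys. Rev. E {\bf 64}, 066113 (2001).

\bibitem{KPS} V. A. Kashurnikov, N. V. Prokof'ev and B. V. Svistunov,
Phys. Rev. Lett. {\bf 87}, 120402 (2001).

\bibitem{largeN} G. Baym, J.-P. Blaizot and J. Zinn-Justin, Europhys.
Lett. {\bf 49}, 150 (2000).

\bibitem{holzmann} M. Holzmann, G. Baym, J.-P. Blaizot and F. Lalo\"e,
Phys. Rev. Lett. {\bf 87}, 120403 (2001).

\bibitem{AMT} P. Arnold, G. Moore and B. Tom\'a\v{s}ik, Phys. Rev. A
{\bf 65}, 013606 (2001); cond-mat/0107124.

\bibitem{SU} R. Seiringer and D. Ueltschi, Phys. Rev. B {\bf 80}, 014502
(2009).

\bibitem{nam} P. T. Nam, T. T. Nguyen, I. Stuhl and Y. Suhov,
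arXiv:2611.21916.

\bibitem{haque} M. Haque, \emph{Weakly Non-ideal Bose Gas: Comments on
Critical Temperature Calculations}, cond-mat/0302076.

\bibitem{FW} A. L. Fetter and J. D. Walecka, \emph{Quantum Theory of
Many-Particle Systems} (McGraw-Hill, New York, 1971).

\bibitem{yukalov} V. I. Yukalov, arXiv:1605.07815, section 3.12.

\bibitem{APS} A. Alastuey, J. Piasecki and P. Szymczak,
arXiv:1912.07454.

\bibitem{GCL} P. Gr\"uter, D. Ceperley and F. Lalo\"e, Phys. Rev. Lett.
{\bf 79}, 3549 (1997).

\bibitem{dipolar} K. Ladovrechis and F. S. Nogueira, arXiv:2612.26516.

\bibitem{lattice} \emph{Lattice corrections and the determination of
critical couplings in two- and three-dimensional $\phi^4$ theories},
arXiv:2612.50183.

\bibitem{robinson} J. E. Robinson, Phys. Rev. {\bf 83}, 678 (1951).

\bibitem{BN} E. Braaten and A. Nieto, Phys. Rev. D {\bf 51}, 6990 (1995).

\bibitem{WH} A. Weinrib and B. I. Halperin, Phys. Rev. B {\bf 27}, 413
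(1983).

\bibitem{XY} M. Campostrini, M. Hasenbusch, A. Pelissetto and E. Vicari,
Phys. Rev. B {\bf 74}, 144506 (2006).

\bibitem{rydberg} N. Henkel, R. Nath and T. Pohl, Phys. Rev. Lett.
{\bf 104}, 195302 (2010).

\end{thebibliography}

\end{document}
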